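\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\req}[1]{Eq.(\ref{#1})}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bth}{\beta_{\rm th}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\noindent
{\Large\bf Effective Temperature and Slow Relaxation\\[2mm]
in the $p$-Spin-Glass with Relaxing Bonds}

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A mean field spin-glass with quenched couplings falls out of equilibrium below its dynamical
transition temperature $T_c$ and keeps aging \cite{CHS93,CK93}. Aging can be interrupted by
letting the couplings change on a long time scale $\tau$ \cite{Ho84}. In Horner's lecture notes
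\cite{Ho03} such relaxing bonds represent the cages of a supercooled liquid. The bonds carry
their own inverse temperature $\beta_J$, and two cases are examined there numerically. For
$\beta_J=0$ the stationary state resembles the aging state. For $\beta_J=\beta$ it has a higher
plateau, and its final decay is governed by $\tau$.

The closest analytical work is that of Allahverdyan, Nieuwenhuizen and Saakian \cite{ANS00}, who
applied the two temperature scheme of \cite{CPS93} to this model. From replica theory and from an
adiabatic treatment of the dynamics they obtained a generalized fluctuation-dissipation-theorem
(FDT), an equation for the plateau, and the line on which that plateau becomes unstable. Glasses
driven in other ways have been studied by numerical integration and by scaling ansatz
\cite{Ho96,BBK00,SAB25}. It is often taken for granted that slowly changing disorder imposes its
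own time scale on the structural relaxation \cite{Cu23}.

Rigorous results are more limited. For quenched couplings the mean field equations were derived
in \cite{BDG06}, convergence to the FDT solution is known at sufficiently high temperature
\cite{DGM07}, and the threshold energy is known to be approached in the limit of low temperature
\cite{Se23}. Coupled systems are treated in \cite{AB26}. To my knowledge the two temperature
structure of the stationary state has not been proved for any $p\ge3$. The difficulty is that one
has to exclude intermediate time scales, hierarchies and slow oscillations, which an ansatz simply
leaves out.

In this paper I determine the limit $\tau\to\infty$ of every stationary solution, for all
$p\ge3$, $0<T<T_c$ and $0\le\beta_J\le\beta$. No scaling form, monotonicity or separation of
time scales is assumed. There is exactly one slow time scale $\tau_a$, and the decay on this scale
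is a single exponential. Its inverse effective temperature is the larger of $\beta_J$ and the
value $\bth$ found for aging in \cite{CK93}. For $\beta_J>\bth$ the ratio $\tau_a/\tau$ is given
in closed form. For $\beta_J\le\bth$ the system becomes marginal and relaxes faster than its
bonds by a power of $\tau$. The plateau values and the phase boundary agree with
\cite{CK93,ANS00} and are not claimed as new. The contribution is the proof that the dynamics
must select them, together with the shape of the relaxation and the laws for $\tau_a$.

The first part describes the model and states the result. The second part contains the proof,
which rests on two opposite inequalities. One follows from the positivity of the entropy
production. The other limits how well the field acting on a spin can be predicted from its past.
Both have to be nearly saturated, and this fixes the form of the solution.

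\section{The Spherical Model with Relaxing Bonds}

\subsection{Stationary Mean Field Equations}

We use the equations of \cite[Sect.~3.10]{Ho03}, see also \cite{ANS00}, in zero field and for a
pure interaction of integer order $p\ge3$. Units are chosen such that the variance function of
the disorder is $W(q)=q^p/p$. We write
\[
\beta=1/T,\qquad \gamma=1/\tau,\qquad G(t)=\e^{-\gamma|t|},\qquad \Delta=\beta-\beta_J\ge0 .
\]
Time integrals without limits extend over $(0,\infty)$, and
$\hat f(\omega)=\int_{-\infty}^\infty f(t)\,\e^{i\omega t}\d t$.

The memory terms are built from the correlation function $q(t)$ and the response function $r(t)$,
\begin{equation}\label{mem}
M=q^{p-1}G,\qquad K=\big[(p-1)\,q^{p-2}\,r+\gamma\beta_J\,q^{p-1}\big]\,G ,
\end{equation}
where $r$ and $K$ vanish for $t<0$. A \emph{stationary solution} consists of a continuous, even,
positive definite function $q\ge0$ with $q(0)=1$, a function $r\ge0$ and a number
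$\mu>\int K\,\d t$, such that
\begin{align}
\dot r(t)&=-\mu\, r(t)+\int_0^tK(t-t')\,r(t')\,\d t',\qquad r(0)=1,\label{dyson}\\
\hat q(\omega)&=|\hat r(\omega)|^2\,\big(2T+\hat M(\omega)\big).\label{corr}
\end{align}
The condition on $\mu$ says that the static susceptibility is finite.

We note some elementary consequences. One has $1/\hat r=\mu-i\omega-\hat K$. Variation of
constants in \req{dyson} gives $0\le r\le1$. For $t>0$, \req{corr} implies
\begin{equation}\label{qdot}
\dot q(t)=-\mu\, q(t)+\int\big[K(t')\,q(t-t')+M(t+t')\,r(t')\big]\,\d t' ,
\end{equation}
so that $\dot q$ is bounded. Integrating
$\hat q\,{\rm Re}(1/\hat r)=(2T+\hat M)\,{\rm Re}\,\hat r$ over $\omega$ yields
\begin{equation}\label{mu}
\mu-T=\int(Kq+Mr)\,\d t=p\int Mr\,\d t+\beta_J\,\gamma\int G\,q^p\,\d t .
\end{equation}
The interaction energy per spin is $E=-(\mu-T)/p$.

\subsection{Existence}

Stationary solutions exist for all $\gamma>0$ and $T>0$. To see this, consider the pairs $(q,r)$
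with values in $[0,1]$ and Lipschitz constant at most $\ell$, where $q$ is positive definite and
$q(0)=1$. They form a convex set which is compact under locally uniform convergence.

For such a pair the kernels \req{mem} are bounded by a fixed multiple of $G$. For each
$\mu>\int K\,\d t$, Eqs.(\ref{dyson}) and (\ref{corr}) define new functions $r_\mu$ and $q_\mu$.
The value $q_\mu(0)$ is continuous and strictly decreasing in $\mu$, and it vanishes for
$\mu\to\infty$. It diverges for $\mu\downarrow\int K\,\d t$, uniformly over the set, because
\[
|1/\hat r_\mu|\le\mu-\int K\,\d t+|\omega|\Big(1+\int tK\,\d t\Big).
\]
Hence exactly one $\mu$ gives $q_\mu(0)=1$, and it depends continuously on the pair.

The first equality in \req{mu} holds for $q_\mu$ and $r_\mu$, so $\mu\le T+\int(K+M)\,\d t$.
By Eqs.(\ref{dyson}) and (\ref{qdot}) the new functions have Lipschitz constants bounded
independently of $\ell$. For large $\ell$ we have a continuous map of the set into itself, and
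Schauder's theorem provides a fixed point. Uniqueness is not needed below.

\subsection{Phase Diagram for Slow Bonds}\label{phase}

The transition temperature is given by $T_c^2=\max_{0\le x\le1} x^{p-2}(1-x)$. From now on
$0<T<T_c$. For $0<x<1$ define
\begin{align}
f(x)&=\frac{T}{1-x}-\beta x^{p-1},\qquad s(x)=\beta(1-x)\,x^{p/2-1},\nonumber\\
b(x)&=\beta+\frac{f(x)-T}{x^p}=x^{-p/2}\Big(\frac1{s(x)}-s(x)\Big).\label{fsb}
\end{align}
The derivative $f'$ vanishes where $s(x)=s_c:=(p-1)^{-1/2}$. This is the condition of marginal
stability. It has two roots, and the larger one is denoted by $q_c$. The inequality $T<T_c$ means
that $f$ takes values below $f(0)=T$, so $q_c$ is the unique global minimum of $f$.

Since $q_c>(p-2)/p$, one has $s'<0$ and $f''>0$ on $[q_c,1)$. Let $q_e\in(q_c,1)$ be the root of
$f(q_e)=T$. On $[q_c,q_e]$ the derivative $b'=f'/x^p+p\,(T-f)/x^{p+1}$ is strictly positive.
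Thus $b$ increases from
\begin{equation}
\bth=b(q_c)=(p-2)\,\beta\,(1-q_c)/q_c
\end{equation}
to $b(q_e)=\beta$. We define $\beta_*$, $q_*\in[q_c,q_e]$ and $\chi$ by
\begin{equation}
\beta_*=\max(\beta_J,\bth),\qquad b(q_*)=\beta_*,\qquad \chi=\beta(1-q_*).
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it Let $p\ge3$, $0<T<T_c$ and $0\le\beta_J\le\beta$. Choose any stationary
solution for each $\tau$. Then there are times $\tau_a$ such that, for $\tau\to\infty$,
\begin{gather}
-pE\;\to\;\beta(1-q_*^p)+\beta_*\,q_*^p,\label{T1}\\
\sup_{t\ge\tau^{1/8}}\big|\,q(t)-q_*\,\e^{-t/\tau_a}\big|\;\to\;0,\label{T2}\\
\int_0^{x\tau_a}r(t)\,\d t\;\to\;\chi+\beta_*\,q_*\,(1-\e^{-x})\quad\text{for every }x>0.
\label{T3}
\end{gather}
The time $\tau_a$ behaves differently in two phases.
\begin{itemize}
\item[A)] Stable phase, $\beta_J>\bth$. Here $q_*>q_c$ and
\begin{equation}\label{TA}
\frac{\tau_a}{\tau}\;\to\;\frac{\beta_J\,q_*}{\beta\,(1-q_*)}-(p-2)\;>\;0 .
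\end{equation}
\item[B)] Marginal phase, $\beta_J\le\bth$. Here $q_*=q_c$, and there are $c,\epsilon>0$,
depending only on $p$, $T$ and $\beta_J$, such that for large $\tau$
\begin{equation}\label{TB}
c\,\tau^{1/2}\le\tau_a\le\tau^{1-\epsilon}.
\end{equation}
\end{itemize}}

Eqs.(\ref{T2}) and (\ref{T3}) state that the slow motion obeys an FDT at inverse temperature
$\beta_*$. In phase B the limiting energy is the threshold energy, whatever the value of
$\beta_J$. The two cases of \cite{Ho03} lie in different phases. For equilibrated bonds and
$p=3$, for instance, $T_c=1/2$ and
\[
q_*=\tfrac12\big(1+\sqrt{1-4T^2}\big),\qquad
\frac{\tau_a}{\tau}\to\frac{2\sqrt{1-4T^2}}{1-\sqrt{1-4T^2}} .
\]

\section{Dynamics in the Limit of Slow Bonds}

This part proves the theorem. The letter $c$ denotes positive constants depending only on $p$,
$T$ and $\beta_J$. The symbol $o_*$ stands for a quantity bounded in modulus by $c\gamma^\epsilon$
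for some $\epsilon>0$ of the same kind. Such bounds are uniform in the time arguments and in the
choice of the solution. Throughout, $\gamma$ is small.

\subsection{Entropy Production and FDT-Violation}

That dissipation controls the violation of the FDT is known from \cite{CDK97,HS05}. We need a
version which also resolves the contribution of the bonds.

Let $\d\nu=\hat q\,\d\omega/2\pi$, which is a probability measure, and put
\begin{equation}
\phi(\omega)=\frac{2\,{\rm Im}\,\hat r}{\hat q}-\beta\omega
=\frac{2\,{\rm Im}\,\hat K-\beta\omega\hat M}{2T+\hat M}.
\end{equation}
This function is odd and bounded. Fourier inversion gives, for $t>0$,
\begin{equation}
D(t):=r(t)+\beta\dot q(t)=\int\phi(\omega)\sin\omega t\;\d\nu .
\end{equation}
From \req{mem} one finds
\begin{equation}\label{KM}
K+\beta\dot M=(p-1)\,q^{p-2}GD-\gamma\Delta M ,
\end{equation}
and therefore
\begin{equation}\label{lin}
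(2T+\hat M)\,\phi=2\int\big[(p-1)\,q^{p-2}GD-\gamma\Delta M\big]\sin\omega t\;\d t .
\end{equation}

Let $\av{\cdots}$ denote the average over independent frequencies $\omega_1,\dots,\omega_p$ with
distribution $\nu$. Put $\Omega=\sum_i\omega_i$ and $\Sigma=\sum_i\phi(\omega_i)$. Writing
$\hat G(\Omega)=2\gamma/(\gamma^2+\Omega^2)$ as a time integral, one obtains
\begin{align*}
\tfrac1p\av{\hat G(\Omega)\,\Sigma^2}&=\int\hat M\phi^2\,\d\nu-2(p-1)\int Gq^{p-2}D^2\,\d t,\\
U:=\tfrac1p\av{\hat G(\Omega)\,\Omega\Sigma}&=2\gamma\int MD\,\d t,\\
V:=\tfrac1p\av{\hat G(\Omega)\,\Omega^2}&=\tfrac{2\gamma}p\Big(1-\gamma\int Gq^p\,\d t\Big).
\end{align*}
Multiplying \req{lin} by $\phi$ and integrating with $\nu$ gives
\begin{equation}\label{quad}
2T\int\phi^2\,\d\nu+\tfrac1p\av{\hat G(\Omega)\,\Sigma^2}=-\Delta U .
\end{equation}
An integration by parts shows $U=2\gamma\int Mr\,\d t-\beta V$. With \req{mu} this becomes
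$U+\Delta V=\frac{2\gamma}{p}(\mu-T-\beta_J)$. Adding $2\Delta U+\Delta^2V$ to \req{quad} we
arrive at
\begin{equation}\label{EP}
2T\int\phi^2\,\d\nu+\tfrac1p\av{\hat G(\Omega)\,(\Sigma+\Delta\Omega)^2}
=\frac{2\gamma\Delta}{p}\,(\mu-T-\beta_J).
\end{equation}
The right hand side is proportional to the heat current between the two baths, multiplied by the
difference of their inverse temperatures.

For $\Delta>0$, \req{quad} gives $U\le0$, and hence $\mu-T-\beta_J\le\Delta$. For $\Delta=0$ it
gives $\phi=0$, and hence $U=0$ and $\mu=T+\beta$. In both cases
\begin{equation}\label{FDT}
T+\beta_J\le\mu\le T+\beta,\qquad \int\phi^2\,\d\nu\le c\gamma,\qquad |D(t)|\le c\sqrt\gamma .
\end{equation}
In particular $\int K\,\d t\le c$, and $\dot q(t)\le c\sqrt\gamma$ because $r\ge0$.

\subsection{Existence of a Plateau}

We show next that $q(t)$ is nearly constant in a wide window of times around $1/\Lambda$, where
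$\Lambda=\gamma^{1/8}$.

Let $\theta_z$ be an exponentially distributed random time with mean $1/z$. Denote the mean of
$q(\theta_z)$ by $u(z)$ and its standard deviation by $\sigma(z)$. The function
\begin{equation}
u(z)=\int\psi_z\,\d\nu,\qquad \psi_z(\omega)=\frac{z^2}{z^2+\omega^2},
\end{equation}
is continuous and increasing. Let $\gamma^{1/4}\le z\le z_0$ with a constant $z_0\ge1$. By
Eqs.(\ref{FDT}) and (\ref{KM}) the Laplace transforms of $r$ and $K$ are
\[
\tilde r(z)=\beta\big(1-u(z)\big)+O(\gamma^{1/4}),\qquad
\tilde K(z)=\beta\big(1-\mathbb E\,q(\theta_z)^{p-1}\big)+O(\gamma^{1/4}).
\]
According to \req{dyson}, $1/\tilde r=z+\mu-\tilde K$ lies in $[z,z_0+\mu]$. We can therefore fix
$z_0$ such that $u(z_0)>q_c$, and we obtain
\[
f(u)=\mu-\beta+z+\beta\big(\mathbb E\,q(\theta_z)^{p-1}-u^{p-1}\big)+O(\gamma^{1/4}).
\]
The last bracket lies between $0$ and $c\sigma^2$. Thus
\begin{equation}\label{fu}
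\mu-\beta-c\gamma^{1/4}\le f\big(u(z)\big)\le\mu-\beta+c\big(z+\sigma(z)^2\big).
\end{equation}

Now take $\gamma^{1/4}\le z_2\le z_1\le1$ and put $\eta=\sqrt{z_1}+\sigma(z_1)+\sigma(z_2)$. The
number $x=\max(u(z_2),q_c)$ is a value of $u$ on $[z_2,z_0]$. By \req{fu},
$f(u(z_i))\le f(x)+c\eta^2$ for $i=1,2$. The function $f$ grows at least quadratically away from
its global minimum $q_c$, and it is increasing and uniformly convex to the right of it. It follows
that $x-u(z_2)\le c\eta$ and $u(z_1)-x\le c\eta$, that is
\begin{equation}\label{osc}
u(z_2)\ge q_c-c\eta,\qquad u(z_1)-u(z_2)\le c\eta .
\end{equation}

To estimate $\sigma$, write
$q(\theta_z)=1-T\int r(t)\,1_{\{\theta_z>t\}}\,\d t+O(\sqrt\gamma\,\theta_z)$. Minkowski's
inequality gives
\begin{equation}\label{sig}
\sigma(z)\le T\int r(t)\,\sqrt{zt}\;\e^{-zt/2}\,\d t+c\gamma^{1/4}.
\end{equation}
The response accumulated between two scales is thus bounded by the response near these scales.
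Such a bound improves itself, as in the hole filling argument of \cite{Wi71}.

Choose $z_{1,2}=\Lambda\e^{\pm j}$ with $0\le j\le j_0$ and $\e^{j_0}=\gamma^{-1/16}$. Since
$r\le1$, times $t>\gamma^{-1/4}$ contribute less than any power of $\gamma$ to \req{sig}. Let
$m(\d v)$ be the measure $r(t)\,\d t$ on $t\le\gamma^{-1/4}$, written in the variable
$v=\ln(\Lambda t)$. Its mass is at most $2\beta$ by \req{FDT}. We have
\[
u(z_1)-u(z_2)=T\int r(t)\,(\e^{-z_2t}-\e^{-z_1t})\,\d t+O(\gamma^{1/4}),
\]
and the bracket exceeds a positive constant for $|v|\le j-1$. Eqs.(\ref{osc}) and (\ref{sig})
therefore give
\[
m\{|v|\le j-1\}\le c\int\big(\e^{-|v+j|/2}+\e^{-|v-j|/2}\big)\,m(\d v)+c\gamma^{1/32}.
\]
Multiply by $\kappa\e^{-\kappa j}$ with $0<\kappa\le1/4$ and integrate over $0\le j\le j_0$. For
$J=\int\e^{-\kappa|v|}\,m(\d v)$ this yields
\[
\e^{-\kappa}J-2\beta\,\e^{-\kappa j_0}\le c\,\kappa J+c\gamma^{1/32},
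\]
with $c$ independent of $\kappa$. For a small fixed $\kappa$ we conclude that $J=o_*$.

Consequently there is an $\epsilon_0>0$ such that the integral of $r$ over the window
$\gamma^{\epsilon_0}\le\Lambda t\le\gamma^{-\epsilon_0}$ is $o_*$. By \req{FDT},
\begin{equation}\label{plat}
q(t)=Q+o_*\quad\text{in this window},\qquad Q:=u(\Lambda).
\end{equation}
It follows that $\sigma(\Lambda)=o_*$, and that $u(z)=Q+o_*$ for
$z=z_\pm:=\Lambda\gamma^{\mp\epsilon_0/2}$. Since $\psi_{z_+}-\psi_{z_-}\ge3/5$ for
$2z_-\le|\omega|\le z_+/2$, these frequencies have $\nu$-measure $o_*$. The spectrum has a gap in
the sense that
\begin{equation}\label{gap}
\int\min\Big(\frac{|\omega|}{\Lambda},\frac{\Lambda}{|\omega|}\Big)\,\d\nu=o_* .
\end{equation}
Furthermore \req{fu} gives $f(Q)=\mu-\beta+o_*\le T+o_*$. Together with \req{osc} and the
definition of $b$ we obtain
\begin{equation}\label{Q}
q_c-o_*\le Q\le q_e+o_*,\qquad \mu-T=\beta(1-Q^p)+b(Q)\,Q^p+o_* .
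\end{equation}

The first of the two opposite inequalities now follows from \req{EP}. For $\Delta>0$ we drop the
first term there and use $\hat G(\Omega)\ge2\gamma/(\Lambda^2+\Omega^2)$. This gives
\[
\mu-T-\beta_J\ge\Delta\av{\frac{\Omega^2}{\Lambda^2+\Omega^2}}-\frac{\av{|\Sigma|}}{\Lambda}
=\Delta\,(1-Q^p)-o_* ,
\]
because the first average equals $1-\mathbb E\,q(\theta_\Lambda)^p$ and
$\av{|\Sigma|}\le c\sqrt\gamma$. For $\Delta=0$ the same bound is trivial. Comparison with
\req{Q} shows $b(Q)\ge\beta_J-o_*$. Also $b(Q)\ge\bth-o_*$, since $Q\ge q_c-o_*$. Hence
\begin{equation}\label{lower}
b(Q)\ge\beta_*-o_* .
\end{equation}

\subsection{Elimination of the Fast Motion}

The motion within the plateau is removed by a causal filter. Define
\[
\hat q_1=\psi_\Lambda\,\hat q,\qquad \hat r_1=\frac{\Lambda}{\Lambda-i\omega}\,\hat r,\qquad
M_1=q_1^{p-1}G .
\]
Then $0<q_1(t)\le q_1(0)=Q$, and $r_1$ vanishes for $t<0$. Since $\hat M_1$ is a convolution of
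non-negative functions and $\hat q_1\le\hat q$, one has $\hat M_1\le\hat M$. By \req{corr},
\begin{equation}\label{super}
|\hat r_1|^2\,\hat M_1\le\hat q_1 .
\end{equation}

\req{gap} implies $|\dot q_1|\le\Lambda\,o_*$. It also implies that the average of $q-q_1$ over
any interval of length $1/\Lambda$ is $o_*$, since this average is at most
$\int(1-\psi_\Lambda)\min(1,2\Lambda/|\omega|)\,\d\nu$ in modulus. Because
$\dot q\le c\sqrt\gamma$, the value $q(t)$ lies, up to $o_*$, between the averages of $q$ over
$[t,t+1/\Lambda]$ and over $[t-1/\Lambda,t]$. Thus
\begin{equation}\label{q1}
q_1(t)=Q+o_*\quad\text{for }0\le t\le1/\Lambda,\qquad
q_1(t)=q(t)+o_*\quad\text{for }t\ge1/\Lambda .
\end{equation}

We need a lower bound for the analogue of \req{mu},
\begin{equation}
{\cal E}=p\int M_1r_1\,\d t+\beta_J\,\gamma\int G\,q_1^p\,\d t .
\end{equation}
The relations of Parseval and Schwarz give
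\[
\Big(\int M_1(r_1-r)\,\d t\Big)^2\le\int\hat M_1(1-\psi_\Lambda)\,\frac{\d\omega}{2\pi}\;
\int\hat M_1|\hat r|^2\,\frac{\d\omega}{2\pi}=o_* .
\]
Indeed, the first factor is $M_1(0)-\mathbb E\,M_1(\theta_\Lambda)=o_*$, and the second is at
most 1. So $r_1$ may be replaced by $r$.

For short times, Eqs.(\ref{FDT}), (\ref{plat}) and (\ref{q1}) give
\begin{align}
\int_0^{1/\Lambda}r\,\d t&=\beta(1-Q)+o_*,&
\int_0^{1/\Lambda}K\,\d t&=\beta(1-Q^{p-1})+o_*,\nonumber\\
\int_0^{1/\Lambda}Mr\,\d t&=\tfrac\beta p(1-Q^p)+o_*,&
\int_0^{1/\Lambda}M_1r\,\d t&=\beta(1-Q)\,Q^{p-1}+o_* .\label{short}
\end{align}
For $t\ge1/\Lambda$, convexity gives $M_1r\ge Mr-|q_1-q|\,K$, and the last term integrates to
$o_*$. Finally $\gamma\int G\,|q_1^p-q^p|\,\d t=o_*$. Combining these estimates with
Eqs.(\ref{mu}) and (\ref{Q}), we find
\[
{\cal E}\ge p\,\beta(1-Q)\,Q^{p-1}+b(Q)\,Q^p-o_* .
\]
With \req{fsb} this reads
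\begin{equation}\label{Elow}
{\cal E}\ge Q^{p/2}\,\Phi\big(s(Q)\big)-o_*,\qquad \Phi(s)=(p-1)\,s+\frac1s .
\end{equation}
The function $\Phi$ is strictly convex and has its minimum at $s_c$.

\subsection{Prediction of the Slow Motion and Effective Temperature}

An upper bound for ${\cal E}$ follows from causality. It is a stationary counterpart, with
relaxing bonds, of the bound on the energy that incremental optimization algorithms can reach
\cite{Su21,AMS21,HS21}. Those results are not used here.

We do use the classical spectral factorization theorem \cite{DM76}. If $\hat M_1\ge0$ is even and
integrable and $\int\ln\hat M_1\,\d\omega/(1+\omega^2)>-\infty$, then $\hat M_1=|\hat N|^2$ for a
real $N\in L^2(0,\infty)$ whose translates $N(t-\cdot)$, $t\le0$, span $L^2(-\infty,0)$. The
condition holds because $\hat M_1$ is the convolution of a non-zero positive measure with
$\hat G$. Put $L=r_1*N$. Then $L\in L^2(0,\infty)$, $\int M_1r_1\,\d t=\int NL\,\d t$, and
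$|\hat L|^2\le\hat q_1$ by \req{super}.

Let $\bx'_t$ be a stationary family of vectors in some Hilbert space ${\cal H}'$, with spectral
density $\hat q_1-|\hat L|^2$. The vectors
\[
\bx_t=\big(L(t-\cdot),\,\bx'_t\big)\in L^2(\mathbb R)\oplus{\cal H}'
\]
have scalar products $q_1(t-t')$. Let $P$ be the projection which restricts the first component to
$(-\infty,0]$ and keeps the second. It leaves $\bx_t$ unchanged for $t\le0$. For $t\ge0$ the
vector $\bv_t=P\bx_t$ is the predictable part of $\bx_t$. The scalar products
$\Gamma(t,t')=(\bv_t,\bv_{t'})$ satisfy, for $h\ge0$,
\begin{equation}\label{Gam}
\Gamma(t,t+h)=q_1(h)-\int_0^tL(w)\,L(w+h)\,\d w .
\end{equation}
In particular $\rho(t)=\|\bv_t\|^2=Q-\int_0^tL^2\,\d w$ is non-increasing, and
\begin{equation}\label{qrho}
0<q_1(t)=(\bv_0,\bv_t)\le\sqrt{Q\rho(t)} .
\end{equation}
The time shift by $h$, followed by $P$, is a linear contraction which maps $\bv_t$ to $\bv_{t+h}$.

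The field is represented by $\by_t=\bx_t^{\otimes(p-1)}\otimes\mathbf g_t$, where
$\mathbf g_t(w)=\sqrt{2\gamma}\,\e^{-\gamma(t-w)}1_{\{w<t\}}$. These vectors have scalar products
$M_1(t-t')$. We compare two projections. The first is
$\Pi=P^{\otimes(p-1)}\otimes1_{(-\infty,0]}$. The second, $\Pi'$, projects on the closed span of
the $\by_t$ with $t\le0$, which lies in the range of $\Pi$. Since $\by_t\mapsto N(t-\cdot)$ is an
isometry, one has for $t,t'\ge0$
\begin{align}
(\Pi\by_t,\Pi\by_{t'})&=\Gamma(t,t')^{p-1}\,G(t)\,G(t'),\nonumber\\
(\Pi'\by_t,\Pi'\by_{t'})&=\int N(t+w)\,N(t'+w)\,\d w .\label{two}
\end{align}
With $Y=\rho^{p-1}G^2$ and $Y_N(t)=\int_t^\infty N^2\,\d w$ it follows that
\begin{equation}\label{YY}
Y(t)-Y_N(t)=\|\Pi\by_t-\Pi'\by_t\|^2\ge0,\qquad Y(0)=Y_N(0)=Q^{p-1}.
\end{equation}

For a parameter $A>0$ we introduce the increasing weight $\alpha=A\,\rho^{1-p/2}/G$, and we set
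$I=\gamma\int G\rho^{p/2}\,\d t$. Then
\[
2NL=\alpha N^2+L^2/\alpha-\alpha\,(N-L/\alpha)^2 .
\]
Integration by parts gives
\[
\int\alpha N^2\,\d t=-\int\alpha\dot Y\,\d t-\int\dot\alpha\,(Y-Y_N)\,\d t .
\]
The boundary terms drop out by \req{YY} and because $\alpha Y=A\rho^{p/2}G\to0$ at infinity. Using
$L^2=-\dot\rho$ one also finds
\[
-\int\alpha\dot Y\,\d t=\frac{2A(p-1)}p\,(Q^{p/2}-I)+2AI,\qquad
\int\frac{L^2}\alpha\,\d t=\frac2{pA}\,(Q^{p/2}-I).
\]
Collecting terms we obtain the identity
\begin{equation}\label{ident}
{\cal E}=Q^{p/2}\,\Phi(A)-\Big(\frac1A-A-\beta_JQ^{p/2}\Big)\,I-{\cal R},
\end{equation}
where ${\cal R}$ is a sum of three non-negative terms,
\begin{align}
{\cal R}={}&\frac p2\int\alpha\,(N-L/\alpha)^2\,\d t+\frac p2\int\dot\alpha\,(Y-Y_N)\,\d t
\nonumber\\
&+\beta_J\,\gamma\int G\,\big[(Q\rho)^{p/2}-q_1^p\big]\,\d t .\label{rem}
\end{align}
Comparison with \req{Elow} gives the central inequality. For every $A>0$, and with $s=s(Q)$,
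\begin{equation}\label{key}
\Big(\frac1A-A-\beta_JQ^{p/2}\Big)\,I+{\cal R}\le Q^{p/2}\big[\Phi(A)-\Phi(s)\big]+o_* .
\end{equation}

Let $A_J$ be the positive root of $1/A-A=\beta_JQ^{p/2}$, and choose $A=\min(A_J,s_c)$. The left
hand side of \req{key} is then non-negative, so $\Phi(s)\le\Phi(A)+o_*$. On $(0,s_c]$ the function
$\Phi$ is decreasing and uniformly convex, and therefore $s\ge A-o_*$. By \req{fsb} this means
\[
b(Q)\le\max\big(\beta_J,\;\bth\,(q_c/Q)^{p/2}\big)+o_*\le\beta_*+o_* .
\]
This is the inequality opposite to \req{lower}. Since $b'>0$ on $[q_c,q_e]$, we conclude
\begin{equation}\label{Qstar}
Q=q_*+o_* .
\end{equation}
With \req{Q} this proves \req{T1}.

\subsection{Relaxation in the Stable Phase}

Let $\beta_J>\bth$ and take $A=A_J$. By \req{Qstar}, $A=s(q_*)+o_*$, so \req{key} gives
${\cal R}=o_*$. Put $\lambda=(p-1)A^2$, which stays below 1 because $s(q_*)<s_c$.

Since $\alpha\ge c$, the first term of \req{rem} gives $\|N-L/\alpha\|_2=o_*$. Moreover
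$\lambda L^2/\alpha^2=-\dot Y-2\gamma Y$. Integrating from $t$ to infinity,
\begin{equation}\label{ode}
\lambda\,Y_N(t)=Y(t)-2\gamma\int_t^\infty Y\,\d w+o_* .
\end{equation}
Since $\dot\alpha\ge\gamma\alpha\ge c\gamma$, the second term of \req{rem} gives
$\gamma\int(Y-Y_N)\,\d t=o_*$.

As functions of $x=t/\tau$, the $Y$ are monotonic and bounded by $\e^{-2x}$. By Helly's theorem
they have pointwise limits along subsequences. Any such limit obeys, with the limiting value of
$\lambda$,
\[
(1-\lambda)\,Y(x)=2\int_x^\infty Y\,\d x'\quad\text{a.e.},\qquad
2\int_0^\infty Y\,\d x=(1-\lambda)\,q_*^{p-1}.
\]
The second relation is \req{ode} at $t=0$, combined with \req{YY}. The only solution is
$Y=q_*^{p-1}\e^{-2x/(1-\lambda)}$. Hence
\begin{equation}
\rho(x\tau)\to q_*\,\e^{-2x/g},\qquad g=\frac1{s(q_*)^2}-(p-1)>0 .
\end{equation}
By \req{fsb}, $g$ equals the right hand side of \req{TA}. We put $\tau_a=g\tau$.

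The third term of \req{rem} now shows that $q_1(x\tau)\to q_*\e^{-x/g}$ in measure on bounded
intervals. These functions are positive definite and have the value $Q\to q_*$ at the origin.
Their Laplace transforms converge, so their spectral measures converge weakly, and the convergence
is locally uniform. Large $x$ are controlled by \req{qrho} and the monotonicity of $\rho$. With
\req{q1} this proves \req{T2} in phase A.

\subsection{Relaxation in the Marginal Phase}

Let $\beta_J\le\bth$, so that $Q=q_c+o_*$. Take $A=s_c-\eta$, where $\eta$ is a positive power of
$\gamma$ such that the error terms in Eqs.(\ref{key}) and (\ref{Qstar}) are at most $\eta^2$. The
coefficient of $I$ in \req{key} is then at least $\eta/2$, and the right hand side is at most
$c\eta^2$. Therefore
\[
I=o_*,\qquad {\cal R}=o_* .
\]
Since $I\ge\rho(t)^{p/2}(1-\e^{-\gamma t})$ for every $t$, there is an $\epsilon>0$ with
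\begin{equation}\label{t1}
\rho(t_1)=o_*,\qquad t_1=\tau^{1-\epsilon}.
\end{equation}
By \req{qrho} the correlations have decayed at $t_1$, when the bonds have hardly moved. It remains
to show that the decay takes place on a single time scale.

For $t\le t_1$ one has $G=1+o_*$, and for $t\ge t_1$ one has $\rho=o_*$. The first term of
\req{rem} therefore gives
\[
\big\|N-\sqrt{p-1}\;\rho^{p/2-1}L\big\|_2=o_* .
\]
This implies $Y_N=\rho^{p-1}+o_*$, so the two projections in \req{YY} differ by $o_*$ at all
times. \req{two} then yields, for all $t,h\ge0$,
\[
\int_t^\infty N(w)\,N(w+h)\,\d w=\Gamma(t,t+h)^{p-1}+o_* .
\]
We abbreviate
\[
\Gamma_h(t)=\Gamma(t,t+h),\qquad B_h(t)=\sqrt{\rho(t)\,\rho(t+h)}\ge\Gamma_h(t).
\]
Subtract the relation at $t$ from the one at $0$, insert the approximation for $N$, and use
$\d\Gamma_h=-L(t)L(t+h)\,\d t$. The result is
\begin{equation}\label{frozen}
\Big|\int_0^t\big(B_h^{p-2}-\Gamma_h^{p-2}\big)\,\d\Gamma_h\Big|\le\eta_1
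\qquad\text{for all }t,h\ge0,
\end{equation}
where $\eta_1$ is a fixed positive power of $\gamma$. In words, $\Gamma_h$ cannot change unless
the Schwarz inequality $\Gamma_h\le B_h$ is nearly saturated.

To make this precise, suppose $q_1(h)\ge Q/2$, and let $\eta_2=o_*$ satisfy
$\eta_2\ge\eta_1^{1/3}$. As long as $B_h-\Gamma_h\ge\eta_2$ and $\Gamma_h\ge Q/4$, the weight in
\req{frozen} is at least $c\eta_2$. Its total variation is bounded, because $B_h$ is monotonic and
$\int|\d\Gamma_h|\le Q$. Dividing by the weight and integrating by parts gives
\[
|\Gamma_h(t)-q_1(h)|\le c\,\eta_1/\eta_2^2=o_* .
\]
So $\Gamma_h$ cannot reach $Q/4$ during this period. Since $B_h(t_1)=o_*$, there is a first time
$t(h,\eta_2)$ at which $B_h-\Gamma_h\le\eta_2$, and
\begin{equation}\label{stop}
\Gamma_h=q_1(h)+o_*,\qquad B_h=q_1(h)+o_*\qquad\text{at }t=t(h,\eta_2).
\end{equation}

We now select the lag $h$. Put $d=1/\ln\tau$, and let $h_0$ be the first time at which
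$q_1=Q-d$. Eqs.(\ref{q1}) and (\ref{t1}) show $1/\Lambda<h_0<t_1$. At most $c\ln\tau$ halvings
lead from $h_0$ to a time below $1/\Lambda$, where $q_1=Q+o_*$. Hence some $h=h_0/2^i$ with
$i\ge1$ satisfies
\begin{equation}\label{lag}
q_1(h)-q_1(2h)\ge c\,d^2,\qquad q_1\ge Q-d\quad\text{on }[0,2h].
\end{equation}
Let $t_0=t(h,\eta_1^{1/3})$ and $\zeta=\sqrt{\rho(t_0+h)/\rho(t_0)}\le1$. Then
\[
\|\bv_{t_0+h}-\zeta\,\bv_{t_0}\|^2=2\zeta\,\big(B_h(t_0)-\Gamma_h(t_0)\big)=o_* .
\]
Applying the contraction $\bv_t\mapsto\bv_{t+h}$ repeatedly gives
\begin{equation}\label{iter}
\|\bv_{t_0+jh}-\zeta^j\,\bv_{t_0}\|\le(1+\zeta+\dots+\zeta^{j-1})\;o_*,\qquad j=1,2,\dots
\end{equation}

The next step is to bound $1-\zeta$. By \req{iter} with $j=2$, both $\Gamma_{2h}(t_0)$ and
$B_{2h}(t_0)$ equal $\zeta^2\rho(t_0)+o_*$. For a suitable $\eta_2=o_*$ we therefore have
$t(2h,\eta_2)\le t_0$. Since $B_{2h}$ is non-increasing and $\zeta\rho(t_0)=B_h(t_0)$,
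\req{stop} for the lags $2h$ and $h$ gives
\[
q_1(2h)\ge B_{2h}(t_0)-o_*\ge\zeta\,q_1(h)-o_* .
\]
With \req{lag} it follows that $1-\zeta\ge c\,d^2$. On the other hand
$Q\ge\rho(t_0)\ge B_h(t_0)\ge Q-2d$, which gives $1-\zeta\le c\,d$.

The right hand side of \req{iter} is thus at most $o_*/d^2$, uniformly in $j$. Define $\tau_a$ by
$\zeta=\e^{-h/\tau_a}$. By \req{Gam},
\[
|q_1(t)-\Gamma(t_0,t_0+t)|\le\sqrt{Q\,\big(Q-\rho(t_0)\big)}\le\sqrt{2d}\qquad
\text{for all }t\ge0 ,
\]
and therefore $q_1(jh)=Q\,\e^{-jh/\tau_a}+O(\sqrt d)$. Intermediate times are covered by
positive definiteness, which gives
\[
|q_1(t+w)-q_1(t)|^2\le2Q\,\big(Q-q_1(w)\big)\le2d\qquad\text{for }0\le w\le h .
\]
Altogether
\begin{equation}
q_1(t)=q_c\,\e^{-t/\tau_a}+O\big((\ln\tau)^{-1/2}\big)\qquad\text{uniformly in }t\ge0 .
\end{equation}
With \req{q1} this proves \req{T2} in phase B. Since $q_1(t_1)=o_*$, it also gives
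$\tau_a\le t_1$, which is the upper bound in \req{TB}.

\subsection{The Slow Response}

The two phases can now be treated together. In both of them $\Lambda\tau_a\to\infty$, by
\req{q1}. Let $g=\lim\tau_a/\tau$, which vanishes in phase B, and put $n=p-2+g$. In both phases
$n+1=s(q_*)^{-2}$. With \req{fsb} this gives
\begin{equation}\label{alg}
\beta_*q_*=n\chi,\qquad (n+1)\,\chi^2q_*^{p-2}=1,\qquad \beta_Jg=\beta_*g .
\end{equation}

Consider the measures $r\,\d t$ and $K\,\d t$ in the variable $x=t/\tau_a$. The first is locally
bounded. This follows from \req{short} for $t\le1/\Lambda$, and from \req{T2} and
$\int K\,\d t\le c$ for later times. Along a subsequence it converges vaguely to $\chi\delta_0+m$,
where $m$ is a positive measure on $[0,\infty)$ that arises from the times $t>1/\Lambda$. By
Eqs.(\ref{mem}), (\ref{short}) and (\ref{T2}) the second measure converges to
\[
\beta(1-q_*^{p-1})\,\delta_0+(p-1)\,q_*^{p-2}\,\e^{-nx}\,m(\d x)
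+\beta_Jg\,q_*^{p-1}\,\e^{-(n+1)x}\,\d x .
\]
Its mass is finite, so $F(z)=\int\e^{-zx}\,m(\d x)$ is finite for $z\ge n$.

We have $\mu\to\beta+f(q_*)=1/\chi+\beta(1-q_*^{p-1})$. In \req{dyson} the time derivative
acquires a factor $1/\tau_a$ and disappears in the sense of distributions. Convolution on the half
line is continuous under vague convergence. The Laplace transform of the limiting equation is
\begin{equation}\label{rec}
\frac1{\chi+F(z)}=\frac1\chi-(p-1)\,q_*^{p-2}F(z+n)-\frac{\beta_Jg\,q_*^{p-1}}{z+n+1},
\qquad z\ge n .
\end{equation}

One value of $F$ is fixed by the energy. We may pass to the limit in \req{mu}, because times
beyond $x\tau_a$ contribute at most $c\sup_{t\ge x\tau_a}q(t)$. Comparison with \req{T1} gives
\[
p\,q_*^{p-1}F(n+1)+\frac{\beta_Jg\,q_*^p}{n+2}=\beta_*q_*^p ,
\qquad\text{hence}\qquad F(n+1)=\frac{\beta_*q_*}{n+2}.
\]
The function $F_0(z)=\beta_*q_*/(z+1)$ has the same value at $z=n+1$, and by \req{alg} it solves
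\req{rec}. Since \req{rec} determines $F(z+n)$ from $F(z)$, the two functions agree at
$z=n+1+jn$ for $j=0,1,2,\dots$

These values are the moments of the finite measure $\e^{-(n+1)x}m(\d x)$ in the bounded variable
$\e^{-nx}$, and they determine it. Thus $m(\d x)=\beta_*q_*\e^{-x}\,\d x$ for every subsequence,
which proves \req{T3}.

Finally, Eqs.(\ref{T2}) and (\ref{T3}) give
\[
\int_0^{\tau_a}D\,\d t\;\to\;-(\beta-\beta_*)\,q_*\,(1-\e^{-1}).
\]
In phase B this limit is not zero, whereas \req{FDT} bounds the modulus of the integral by
$c\sqrt\gamma\,\tau_a$. This gives the lower bound in \req{TB} and completes the proof.

\section{Outlook}

The stationary state of the $p$-spin-glass with slow bonds is decided by comparing two
temperatures. If the bonds are colder than the effective temperature of the threshold states, they
stabilize the state occupied by the spins and impose their temperature and time scale on it.
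Otherwise the spins remain marginal, keep their own effective temperature, and decorrelate long
before the bonds do. Approaching the boundary from the stable side, the limit in \req{TA} vanishes
linearly in $\beta_J-\bth$.

The exponent of $\tau_a$ in the marginal phase is only bracketed by \req{TB}. The matching
arguments of \cite{Ho96,Ho03} suggest a value, which I mention as a conjecture. Let $t^{-a}$ be the
approach to the plateau and $\tau_p$ the plateau time. Equating the heat current through the
plateau, $\tau_p^{-(1+3a)}$, with $1/\tau$ and using $\tau_a\sim\tau_p^{1+a}$ leads to
$\tau_a\sim\tau^{(1+a)/(1+3a)}$ for $\beta_J<\bth$. A proof would require sharp control of the
plateau region, which the present estimates do not provide.

The theorem concerns stationary solutions of the mean field equations. I have not derived these
equations from a finite system, nor shown that the solution after a quench becomes stationary. The
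proof also uses the homogeneity of the pure model, in \req{mu} and in the weight $\alpha$, and the
condition $\beta_J\le\beta$. Mixed interactions, an external field and bonds colder than the spins
remain to be treated.

\begin{thebibliography}{99}
\bibitem{CHS93} A. Crisanti, H. Horner, H.-J. Sommers, Z. Phys. B {\bf 92}, 257 (1993).
\bibitem{CK93} L. F. Cugliandolo, J. Kurchan, Phys. Rev. Lett. {\bf 71}, 173 (1993).
\bibitem{Ho84} H. Horner, Z. Phys. B {\bf 57}, 29 (1984).
\bibitem{Ho03} H. Horner, {\it Glassy Dynamics and Aging in Disordered Systems},
arXiv:cond-mat/0312039.
\bibitem{ANS00} A. E. Allahverdyan, Th. M. Nieuwenhuizen, D. B. Saakian, {\it Model glasses
coupled to two different heat baths}, Eur. Phys. J. B {\bf 16}, 317 (2000),
arXiv:cond-mat/9907090.
\bibitem{CPS93} A. C. C. Coolen, R. W. Penney, D. Sherrington, Phys. Rev. B {\bf 48}, 16116
(1993).
\bibitem{Ho96} H. Horner, {\it Drift, creep and pinning of a particle in a correlated random
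potential}, Z. Phys. B {\bf 100}, 243 (1996).
\bibitem{BBK00} L. Berthier, J.-L. Barrat, J. Kurchan, Phys. Rev. E {\bf 61}, 5464 (2000).
\bibitem{SAB25} E. Sezik, H. Alston, T. Bertrand, {\it Controlling the Glass Transition through
Active Fluctuating Interactions}, arXiv:2509.07619.
\bibitem{Cu23} L. F. Cugliandolo, {\it Recent Applications of Dynamical Mean-Field Methods},
arXiv:2305.01229.
\bibitem{BDG06} G. Ben Arous, A. Dembo, A. Guionnet, Probab. Theory Relat. Fields {\bf 136}, 619
(2006).
\bibitem{DGM07} A. Dembo, A. Guionnet, C. Mazza, J. Stat. Phys. {\bf 126}, 781 (2007).
\bibitem{Se23} M. Sellke, {\it The Threshold Energy of Low Temperature Langevin Dynamics for Pure
Spherical Spin Glasses}, arXiv:2305.07956.
\bibitem{AB26} A. Auffinger, R. Biswas, {\it Langevin Dynamics of Non-reciprocally Coupled
Spherical Spin Glasses}, arXiv:2610.38230.
\bibitem{CDK97} L. F. Cugliandolo, D. S. Dean, J. Kurchan, Phys. Rev. Lett. {\bf 79}, 2168 (1997).
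\bibitem{HS05} T. Harada, S.-i. Sasa, Phys. Rev. Lett. {\bf 95}, 130602 (2005).
\bibitem{Wi71} K.-O. Widman, Manuscripta Math. {\bf 5}, 299 (1971).
\bibitem{Su21} E. Subag, Comm. Pure Appl. Math. {\bf 74}, 1021 (2021).
\bibitem{AMS21} A. El Alaoui, A. Montanari, M. Sellke, Ann. Probab. {\bf 49}, 2922 (2021).
\bibitem{HS21} B. Huang, M. Sellke, {\it Tight Lipschitz Hardness for Optimizing Mean Field Spin
Glasses}, arXiv:2110.07847.
\bibitem{DM76} H. Dym, H. P. McKean, {\it Gaussian Processes, Function Theory, and the Inverse
Spectral Problem} (Academic Press, New York 1976).
\end{thebibliography}

\end{document}
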